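\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fe}{\mathfrak e}

\begin{document}

\title{Uniform regularity and sharp inviscid limit for compressible non-resistive magnetohydrodynamics with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compressible non-resistive magnetohydrodynamics (MHD) in two and three dimensions, in flat or curved domains, with the no-slip condition and a magnetic field transverse to the boundary. For compatible data of arbitrary size we prove estimates, uniform in the viscosity, in a scale of spaces that includes the full Sobolev spaces $H^m$, $m\ge3$. They hold on the whole lifespan of the ideal solution. We then remove the viscous compatibility conditions. Every smooth ideal solution with a transverse field is the limit in $W^{1,\infty}$ of the viscous solutions with the same initial value, with the optimal rates $\e$ in $H^1$ and $\e^{1/2}$ in $H^2$. Finally, an example shows that uniform Lipschitz bounds can fail if the field is tangent to the boundary along a single curve.
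\end{abstract}

\section{Introduction}

A compressible, perfectly conducting fluid with small viscosity $\e>0$ is governed by
\begin{equation}\label{mhd}
\begin{cases}
\p_t\rho+\dv(\rho v)=0,\\
\rho(\p_t+v\cdot\nabla)v+\nabla\big(p(\rho)+\tfrac12|B|^2\big)-B\cdot\nabla B=\e Lv,\\
(\p_t+v\cdot\nabla)B-B\cdot\nabla v+B\dv v=0,\qquad \dv B=0.
\end{cases}
\end{equation}
Here $\rho$ is the density, $v$ the velocity and $B$ the magnetic field. The viscous operator is $L=\mu\Delta+(\mu+\lambda)\nabla\dv$ with $\mu>0$ and $2\mu+\lambda>0$. The pressure is any $p\in C^\infty(0,\infty)$ with $p'>0$. The dimension is $d=2$ or $3$, and $\Omega$ is the half space, the slab $\mathbb T^{d-1}\times(0,1)$, or a bounded or exterior domain with smooth compact boundary. We write $U=(\rho,v,B)$ and $q=(\rho,B)$, fix a constant state $\bar U=(\bar\rho,0,\bar B)$ with $\bar\rho>0$, and impose
\begin{equation}\label{bc}
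v|_{\p\Omega}=0,\qquad U|_{t=0}=U_0=(\rho_0,v_0,B_0).
\end{equation}
The \emph{ideal problem} is \eqref{mhd}--\eqref{bc} with $\e=0$. Let $\nu$ be the unit normal. On $\p\Omega$ we have $\nabla v=\p_\nu v\otimes\nu$, so the induction equation gives $\p_t(B\cdot\nu)=0$ there. Transversality of the field to the boundary is therefore a condition on the data alone.

We recall the related work. For the Navier--Stokes equations, estimates uniform in the viscosity are available under slip conditions \cite{MR}, whereas the no-slip condition produces a Prandtl layer. Liu, Xie and Yang justified such a layer for MHD with a nonvanishing tangential field \cite{LXY1}. They also found that a transverse field suppresses it in the incompressible non-resistive system \cite{LXY2}. For \eqref{mhd}, the result closest to ours is due to Cui, Li and Xie \cite{CLX1}. In the half plane, for data close to $(1,0,e_2)$ in a conormal space of order $m\ge9$ with two normal derivatives, they obtained uniform estimates on a short time interval and convergence in $W^{1,\infty}$ without a rate. In \cite{CLX2} they added magnetic diffusion, and stated the expectation that higher normal derivatives can be controlled for \eqref{mhd}.

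The analogous effect in viscoelasticity was proved by Wang and Xie \cite{WX} for small data. Gu, Wang and Xie \cite{GWX} extended it to large compatible data in the half space, in Sobolev spaces of order $m\ge4$ and for short times. The ideal MHD problem with a transverse field was solved by Yanagisawa and Matsumura \cite{YM}. Wang and Xin \cite{WaXi} used transversality and a viscous non-resistive approximation to construct MHD contact discontinuities.

To state our results, extend $\nu$ to a smooth field with bounded derivatives and $|\nu|\le1$. Let $\phi$ be smooth with bounded derivatives, equal to the distance to $\p\Omega$ near $\p\Omega$, and bounded above and below by positive constants elsewhere. The conormal derivatives are
\[
Z_0=\p_t,\qquad Z_j=\p_j-\nu_j\p_\nu\quad(1\le j\le d),\qquad Z_{d+1}=\phi\,\p_\nu,\qquad\text{where }\p_\nu=\nu\cdot\nabla .
\]
Let $\cD_{i,n}$ be the set of words of length at most $n$ in the letters $\p_1,\dots,\p_d,Z_0,\dots,Z_{d+1}$ that contain at most $i$ of the letters $\p_1,\dots,\p_d$. With $\|\cdot\|$ the norm of $L^2(\Omega)$, set
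\[
\|f(t)\|_{i,n}^2=\sum_{D\in\cD_{i,n}}\|Df(t)\|^2 .
\]
We write $|f|_{i,n}$ for the same norm without the letter $Z_0$. Thus $\|\cdot\|_{m,m}$ contains all derivatives of order at most $m$, and $\|\cdot\|_{2,m}$ is equivalent to the norm used for the data in \cite{CLX1}. For a function $W$ with velocity component $w$, the energy on a time interval $I$ is
\[
N_{k,m}(W;I)=\sup_I\|W\|_{k,m}^2+\e\int_I\|\nabla w\|_{0,m}^2\,dt+\e^2\int_I\|\nabla w\|_{k,m}^2\,dt .
\]

By a solution we mean one with $\inf\rho>0$, $U-\bar U\in L^\infty_t(L^2\cap L^\infty)$ and $\nabla_{t,x}U\in L^2_t(L^2\cap L^\infty)$. Such solutions are unique (see Section 3). We use two regularity classes.
\begin{itemize}
\item $U\in\cX^{k,m}(I)$ if $D(U-\bar U)\in C(I;L^2)$ and $\nabla Dv\in L^2(I;L^2)$ for all $D\in\cD_{k,m}$.
\item $U\in\cY^m(I)$ if $\|U-\bar U\|_{m,m}\in L^\infty(I)$.
\end{itemize}
Time derivatives at $t=0$ are computed from \eqref{mhd}. A datum is \emph{$(k,m)$-admissible} if $\inf\rho_0>0$, $\dv B_0=0$, $\|U(0)-\bar U\|_{k,m}<\infty$, and $\p_t^jv(0)=0$ on $\p\Omega$ for $0\le j<m$. The last conditions are necessary for a solution to lie in $\cX^{k,m}$.

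\begin{theorem}[Uniform regularity and inviscid limit]\label{T1}
Let $m\ge3$, $2\le k\le m$ and $M\ge1$. Let $U_0^\e$ be $(k,m)$-admissible data with
\begin{equation}\label{data}
\|U^\e(0)-\bar U\|_{k,m}\le M,\qquad \rho_0^\e\ge M^{-1}\ \text{in }\Omega,\qquad |B_0^\e\cdot\nu|\ge M^{-1}\ \text{on }\p\Omega .
\end{equation}
\begin{enumerate}
\item[(i)] There are $T_0,\e_0,C>0$, depending on $M$, such that for $\e\le\e_0$ the problem \eqref{mhd}--\eqref{bc} has a solution $U^\e\in\cX^{k,m}([0,T_0])$, and
\[
N_{k,m}(U^\e-\bar U;[0,T_0])\le C\|U^\e(0)-\bar U\|_{k,m}^2 .
\]
\item[(ii)] Suppose that $\|U_0^\e-U_0\|\to0$. Then the ideal problem with datum $U_0$ has a solution $U^0\in\cY^m([0,T_0])$. Let $[0,T]$ be any interval on which $U^0$ persists in $\cY^m$. For small $\e$, the solution $U^\e$ exists in $\cX^{k,m}([0,T])$, the energy $N_{k,m}(U^\e-\bar U;[0,T])$ is bounded independently of $\e$, and
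\[
\lim_{\e\to0}\ \sup_{[0,T]}\|U^\e-U^0\|_{W^{1,\infty}}=0 .
\]
\item[(iii)] On such an interval,
\[
\sup_{[0,T]}\|U^\e-U^0\|_{k,m-3}\le C\big(\e+\|(U^\e-U^0)(0)\|_{k,m-3}\big).
\]
For $m\ge6$ the left side controls the $W^{1,\infty}$ norm.
\end{enumerate}
\end{theorem}

The theorem of \cite{CLX1} is contained in the case $\Omega=\mathbb R^2_+$, $k=2$, $m\ge9$, with small data and $T=T_0$. The case $k=m$ confirms the expectation of \cite{CLX2}. The value $m=3$ is the least integer for which $H^m\subset W^{1,\infty}$. The time interval in (ii) cannot be enlarged, because the proof shows that uniform bounds on $[0,T]$ force $U^0\in\cY^m([0,T])$. Since $\dv B=0$, a bounded domain carries a transverse field only if its boundary is disconnected, as for a shell.

Admissibility depends on $\e$, and it is a real restriction. The initial value of a smooth ideal solution satisfies the condition $\p_tv^\e(0)|_{\p\Omega}=0$ only if $Lv_0=0$ on $\p\Omega$. The next theorem needs no such condition.

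\begin{theorem}[Inviscid limit without preparation of the data]\label{T2}
Let $U^0$ be an ideal solution that belongs to $\cY^m([0,T])$ for every $m$, with $\inf_{\p\Omega}|B_0\cdot\nu|>0$. For small $\e$, the viscous solution $U^\e$ with the same initial value exists on $[0,T]$, and
\begin{gather}
\sup_{[0,T]}\Big(\e^{-1}\|U^\e-U^0\|_{H^1}+\e^{-3/4}\|U^\e-U^0\|_{L^\infty}+\e^{-1/2}\|U^\e-U^0\|_{H^2}\Big)\le C,\label{rates}\\
\lim_{\e\to0}\ \sup_{[0,T]}\|U^\e-U^0\|_{W^{1,\infty}}=0.\label{lip}
\end{gather}
The rates in $H^1$ and $H^2$ are optimal. More precisely, for some $c>0$ and all small $\e$:
\begin{itemize}
\item if $v^0\not\equiv0$, then $\sup_{[0,T]}\|U^\e-U^0\|\ge c\e$;
\item if $Lv_0\not\equiv0$ on $\p\Omega$, then $\sup_{[0,T]}\|U^\e-U^0\|_{H^2}\ge c\e^{1/2}$.
\end{itemize}
\end{theorem}

We do not claim that the rate in $L^\infty$ is optimal, and we obtain no rate in \eqref{lip}. Our last result shows that transversality almost everywhere is not enough.

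\begin{theorem}[Failure at a tangency]\label{T3}
Let $\Omega=\mathbb T^2\times(0,1)$. There is a smooth datum with $\rho_0=1$ and $v_0=0$ that has the following properties. For every $m$ it is $(m,m)$-admissible, with $\|U^\e(0)-\bar U\|_{m,m}$ bounded for $\e\in(0,1]$. The normal component $B_0\cdot\nu$ vanishes on $\p\Omega$ only along one circle. However, there are no $T>0$ and $\e_n\to0$ for which the solutions $U^{\e_n}$ exist and are bounded in $L^\infty(0,T;W^{1,\infty})$.
\end{theorem}

Let us describe the method. As in \cite{LXY2,CLX1}, the mass and induction equations express $\p_\nu v$ through conormal derivatives. In \cite{CLX1} the normal derivatives of the pressure and of the tangential field are then estimated separately, and smallness is needed to absorb their coupling. We use instead a single vector $X$, the normal derivative of the normal stress. It satisfies
\[
\e Q^{-1}(\p_t+v\cdot\nabla)X+\Lambda^{-1}X=\text{controlled terms},
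\]
where $Q$ and $\Lambda$ are positive definite for states of any size. This is a matrix version of the damped equation of Matsumura and Nishida \cite{MN} for the normal derivative of the density. The matrix $Q$ plays the role of the elastic matrix in \cite{GWX}.

The equation for $X$ forgets its past in a time of order $\e$. Hence the superlinear terms in our estimate are harmless as soon as $\e N_{k,m}$ is small. Unprepared data create a wave at the corner $\{t=0\}\times\p\Omega$ for which $\e N_{2,3}$ is of order one. We prove that this wave is damped by the time $\ell\e$, for $\ell$ large, and then apply the same estimate.

Section 2 contains product estimates and the local theory for fixed $\e$. Conormal derivatives are estimated in Section 3 and normal derivatives in Section 4. The three theorems are proved in Sections 5, 6 and 7. Constants may always depend on $\Omega,p,\mu,\lambda,\bar U,k,m$. Except in Lemma \ref{local}, they do not depend on $\e$.

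\section{Preliminaries}

We have $\p_j=Z_j+\nu_j\p_\nu$. Hence every smooth field tangent to $\p\Omega$, in particular $\phi\p_j$ and $[Z_i,Z_j]$, is a combination of $Z_1,\dots,Z_{d+1}$ with smooth bounded coefficients. The letters of a word can be reordered modulo shorter words. For $D\in\cD_{i,n}$, the commutator $[D,\p_j]$ is a combination of words $\p_lD'$ with $D'\in\cD_{i,n-1}$. Since $1-|\nu|^2=O(\phi)$,
\begin{equation}\label{Lsplit}
Lu=\Lambda\p_\nu^2u+\big(\text{a combination of }\nabla u\text{ and }\nabla Z_ju,\ j\ge1\big),\qquad \Lambda=\mu I+(\mu+\lambda)\nu\otimes\nu ,
\end{equation}
and $\Lambda\ge\min(\mu,2\mu+\lambda)I$. If $u=0$ on $\p\Omega$, then $|u|\lesssim\phi\|u\|_{W^{1,\infty}}$, and Hardy's inequality gives $\|u/\phi\|_{H^j}\lesssim\|u\|_{H^{j+1}}$.

\begin{lemma}\label{emb}
We have
\[
\|f\|_{L^4}\lesssim\|f\|^{1/4}\|f\|_{H^1}^{3/4},\qquad \|f\|_{L^\infty}^4\lesssim|f|_{0,1}|f|_{1,1}|f|_{1,2}^2 .
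\]
In particular $\|f\|_{L^\infty}^2\lesssim|f|_{1,1}|f|_{1,2}$.
\end{lemma}

\begin{proof}
The first inequality is Gagliardo--Nirenberg's. For the second, localize and flatten the boundary, and let $y$ be the normal variable. On $\mathbb R^{d-1}$ we have $\|g\|_{L^\infty}^2\lesssim\|g\|_{H^{1/2}}\|g\|_{H^{3/2}}$. Combine this with
\[
\|f(\cdot,y)\|_{H^{s+1/2}}^2\le2\|\p_yf\|_{L^2_yH^s}\|f\|_{L^2_yH^{s+1}},\qquad s=0,1.\qedhere
\]
\end{proof}

From now until the end of Section 4, either $m\ge3$ and $2\le k\le m$, or $k=m\in\{1,2\}$. We shall assume that, at the time considered,
\begin{equation}\label{K}
\begin{aligned}
&\|DW\|_{L^\infty}\le K&&\text{for }D\in\cD_{1,1}\cup\cD_{k-1,m-2},\\
&\|DW\|_{L^4}^2\le K\|W\|_{k,3}&&\text{for }D\in\cD_{1,2},\text{ if }m=3.
\end{aligned}
\end{equation}
For $m\ge3$, Lemma \ref{emb} shows that this holds with $K=C\|W\|_{k,m}$.

Consider a product $D_1W\cdots D_lW$ of derivatives of components of $W$, where $l\ge1$ and $D_j$ has length $n_j$ and contains $i_j$ letters $\p$. We call it a \emph{monomial of type $(i,n)$} if
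\[
n_j\le n\ \text{ for all }j,\qquad \sum n_j\le n+1,\qquad \sum i_j\le i+1 .
\]
Write $w$ for the velocity component of $W$ and $h$ for the other components. Put
\[
\omega=\|w\|_{3,3}+\sum_{D\in\cD_{1,m-1}}\|Dw\|_{L^\infty}\quad\text{if }m\ge3,\qquad \omega=0\quad\text{if }m\le2 .
\]

\begin{lemma}\label{prod}
Under \eqref{K} the following bounds hold, with constants depending on $K$.
\begin{enumerate}
\item[(a)] A monomial of type $(0,m)$ has $L^2$ norm $\lesssim\|W\|_{k,m}$.
\item[(b)] A monomial of type $(k-1,m-1)$ has $L^2$ norm $\lesssim\|W\|_{k,m-1}$.
\item[(c)] If $w|_{\p\Omega}=0$ and $D_1w\,D_2h$ has type $(k,n)$ with $n\le m$, then
\[
\|D_1w\,D_2h\|\lesssim\|h\|_{k,m}+\|w\|_{k+1,n}+\mathbf 1_{\{n=m\}}\,\omega\|h\|_{k,m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\le2$, all factors but the longest have length at most one, and the claims follow. Let $m\ge3$.

(a) All factors but the longest lie in $\cD_{1,\lfloor(m+1)/2\rfloor}$. They are bounded by $K$, unless $m=3$ and two factors have length two. In that case use the second line of \eqref{K}.

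(b) If one factor has $k$ letters $\p$, the others lie in $\cD_{0,m-2}$. Otherwise all factors but the longest lie in $\cD_{k-1,\lfloor m/2\rfloor}\subset\cD_{k-1,m-2}$. In both cases one factor is estimated in $L^2$ and the others by $K$.

(c) Suppose that $i_2=k+1$. Then $D_1$ is conormal and $n_1\le n-2$, so $|D_1w|\lesssim\phi\|D_1w\|_{W^{1,\infty}}$. Moreover $\|\phi D_2h\|\lesssim\|h\|_{k,n}$. If instead $i_2=k$, then $D_1\in\cD_{1,n-1}$. In both cases the product is bounded by $\|h\|_{k,m}\sum_{D\in\cD_{1,n-1}}\|Dw\|_{L^\infty}$. This sum is $\lesssim K$ if $n<m$, and at most $\omega$ if $n=m$.

Now let $i_2\le k-1$. If $n_2\le m-2$ or $n_1\le1$, one factor is bounded by $K$. The remaining case is $n=m$, $n_1=2$, $n_2=m-1$. There $\|D_1w\|_{L^4}\|D_2h\|_{L^4}\lesssim\|w\|_{3,3}\|h\|_{k,m}$.
\end{proof}

The local theory for fixed $\e$ follows the classical scheme. We give the argument because the spaces are anisotropic.

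\begin{lemma}\label{local}
Let $m\ge3$ and fix $\e>0$. A $(k,m)$-admissible datum generates a solution in $\cX^{k,m}([0,\tau])$, where $\tau>0$ is bounded below in terms of $\e$, $\inf\rho_0$ and $\|U(0)-\bar U\|_{k,m}$.
\end{lemma}

\begin{proof}
Let $U_{(j)}=\p_t^j(U-\bar U)(0)$ be the formal time derivatives. Let $\mathcal B$ be the set of $\tilde U$ with $\|\tilde U-\bar U\|_{k,m}\le R$ a.e.\ on $[0,\tau]$ and $\p_t^j(\tilde U-\bar U)(0)=U_{(j)}$ for $j<m$. It is complete for the distance of $C([0,\tau];L^2)$.

For large $R$ the set $\mathcal B$ is not empty. Indeed, by a partition of unity we may work in a flat chart, where we take
\[
\tilde U-\bar U=\sum_{j<m}\frac{t^j}{j!}\int\psi(z)\,U_{(j)}(\Phi^j_{tz}x)\,dz .
\]
Here $\psi\in C_c^\infty(\{z_d>0\})$ has integral one and vanishing moments of orders $1,\dots,m$. We set $\Phi^j_zx=x+z$ if $m-j\le k$, and $\Phi^j_zx=(x'+z',e^{z_d}x_d)$ otherwise. Each derivative beyond the $m-j$ that $U_{(j)}$ possesses is moved onto $\psi$, at the cost of one power of $t$.

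For small $\tau$, elements of $\mathcal B$ satisfy $\frac12\inf\rho_0\le\tilde\rho\le2\sup\rho_0$. Given $\tilde U\in\mathcal B$, solve the linear problem
\begin{equation}\label{iter}
\tilde\rho\,\p_tv-\e Lv=\tilde f:=-\tilde\rho\,\tilde v\cdot\nabla\tilde v-\nabla\big(p(\tilde\rho)+\tfrac12|\tilde B|^2\big)+\tilde B\cdot\nabla\tilde B
\end{equation}
with the conditions \eqref{bc} on $v$. Then find $q$ from the two linear transport equations in \eqref{mhd} with this velocity. They preserve $\dv B=0$, and the new function $U$ has the prescribed time derivatives at $t=0$.

The differentiations below are justified as usual for linear problems. In \eqref{iter} one takes difference quotients along the flows of $Z_1,\dots,Z_{d+1}$, and one solves the time-differentiated problems, which is where the compatibility conditions enter. In the transport equations one smooths $v$ and the datum, and reads time derivatives from the equations. Below, $C_0$ depends only on $\e$ and the data, and $C_R$ depends also on $R$.

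For $D\in\cD_{0,m}$, Lemma \ref{prod}(a) gives $\|D\tilde f\|_{H^{-1}}\le C_R$ and $\|[D,\tilde\rho]\p_tv\|\le C_R\|v\|_{k,m}$. The energy estimate for $Dv$ therefore yields
\[
\sup\|v\|_{0,m}^2+\int_0^\tau\|\nabla v\|_{0,m}^2\le C_0+C_R\tau\big(1+\sup\|v\|_{k,m}^2\big).
\]
Solving \eqref{iter} for $\p_\nu^2v$ by \eqref{Lsplit}, and using Lemma \ref{prod}(b), we get
\[
\|\nabla v\|_{k,m}\le C_0\|\nabla v\|_{0,m}+C_R(1+\|v\|_{k,m}).
\]
Integration in time gives $\|v\|_{k,m}^2\le C_0\big(1+\|v\|_{0,m}^2+\tau\int_0^\tau\|\nabla v\|_{k,m}^2\big)$. For small $\tau$ these three inequalities give $\sup\|v\|_{k,m}^2+\int_0^\tau\|\nabla v\|_{k,m}^2\le C_0$.

Next, Lemma \ref{prod}(c), applied after normalizing the two factors, and Lemma \ref{emb} give
\[
\frac d{dt}\|q-\bar q\|_{k,m}\lesssim\big(\|v\|_{k,m}+\|\nabla v\|_{k,m}\big)\big(1+\|q-\bar q\|_{k,m}\big).
\]
So $\tilde U\mapsto U$ preserves $\mathcal B$ if $R$ is large and $\tau$ is small. For the difference of two iterates, the $L^2$ estimates give
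\[
\sup\|\delta v\|^2+\int_0^\tau\|\nabla\delta v\|^2\le C_R\tau\sup\|\delta\tilde U\|^2,\qquad \sup\|\delta q\|^2\le C_R\tau\int_0^\tau\|\delta v\|_{H^1}^2 .
\]
Thus the map is a contraction for small $\tau$. Each $Dv$ with $D\in\cD_{0,m}$ solves a parabolic equation with source in $L^2_tH^{-1}$. Each $Dq$ with $D\in\cD_{k,m}$ solves a transport equation with source in $L^2_tL^2$. The other derivatives of $v$ have their time derivative in $L^2_tL^2$. Hence all of them are continuous in time.
\end{proof}

\section{Conormal Energy Estimates}

Let $D_t=\p_t+v\cdot\nabla$. For $Y=(r,u,b)$ define
\[
\cA(U)Y=\begin{pmatrix}D_tr+\rho\dv u\\ \rho D_tu+p'(\rho)\nabla r+\sum_lB_l\nabla b_l-B\cdot\nabla b\\ D_tb-B\cdot\nabla u+B\dv u\end{pmatrix},\qquad \cL Y=\begin{pmatrix}0\\Lu\\0\end{pmatrix}.
\]
We write $\cA(U)=A_0(U)\p_t+\sum_jA_j(U)\p_j$. The evolution equations in \eqref{mhd} read $\cA(U)U=\e\cL U$. In the linear estimates we assume that
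\begin{equation}\label{coef}
\|U\|_{L^\infty}+\|\nabla_{t,x}U\|_{L^\infty}\le K,\qquad\rho\ge K^{-1},\qquad v=0\ \text{ and }\ |B\cdot\nu|\ge K^{-1}\ \text{ on }\p\Omega .
\end{equation}
In this section and the next, time ranges over an interval $[t_0,t_1]\subset[0,T]$, and suprema and integrals are taken over $[t_0,t]$. Constants may depend on $K$ and $T$.

\begin{lemma}\label{energy}
Let $Y\in C_tL^2$ and $u\in L^2_tH^1_0$ satisfy $\cA(U)Y-\e\cL Y=F+\e(0,\dv\Phi,0)$. Then
\[
\sup\|Y\|^2+\e\int\|\nabla u\|^2\lesssim\|Y(t_0)\|^2+\int\big(\|F\|^2+\e\|\Phi\|^2\big).
\]
\end{lemma}

\begin{proof}
Multiply by $(p'(\rho)r/\rho,u,b)$. Apart from the $D_t$ terms, the first order terms add up to
\[
p'\dv(ru)+\sum_lB_l\dv(b_lu)-B\cdot\nabla(u\cdot b).
\]
Their integral is $O(\|Y\|^2)$, because $u=0$ on $\p\Omega$. Also $-\int_\Omega Lu\cdot u\ge\min(\mu,2\mu+\lambda)\|\nabla u\|^2$. Gronwall's lemma concludes the proof. The energy identity for $(r,b)$ is justified by Friedrichs' lemma, since $v$ is Lipschitz and vanishes on $\p\Omega$.
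\end{proof}

Applied to a difference of solutions, the same computation proves uniqueness for each $\e\ge0$. It needs only $\nabla_{t,x}U\in L^1_tL^\infty$.

Now let $U\in\cX^{k,m}([t_0,t_1])$ be a viscous solution, and let $V\in\cY^{m+3}([0,T])$ be an ideal solution with velocity $v^0$. The constant $V=\bar U$ is allowed. The derivatives of $V$ up to order $m+1$ are bounded, and constants may depend on $V$. Put
\[
W=U-V,\qquad \fe=\e\sup_{[0,T]}\|v^0\|_{m+2,m+2}.
\]
Our standing assumption is
\begin{equation}\label{H}
U\text{ satisfies \eqref{coef} and }W\text{ satisfies \eqref{K} on }[t_0,t_1].
\end{equation}
For $D\in\cD_{i,n}$ with $n\le m$, we have
\begin{equation}\label{FD}
\begin{gathered}
\cA(U)DW-\e\cL DW=F^D:=\Pi^D+\e D\cL V+\e[D,\cL]W,\\
\Pi^D=-D\big((\cA(U)-\cA(V))V\big)-[D,\cA(U)]W .
\end{gathered}
\end{equation}
By the Leibniz and chain rules, $\Pi^D$ is a sum of monomials of type $(i,n)$ with bounded coefficients. So is the divergence $G^D$ of the magnetic component of $DW$, because the magnetic component of $W$ is divergence free.

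\begin{lemma}\label{conormal}
Under \eqref{H},
\[
\sup\|W\|_{0,m}^2+\e\int\|\nabla w\|_{0,m}^2\lesssim\|W(t_0)\|_{k,m}^2+\fe^2+\int\|W\|_{k,m}^2 .
\]
\end{lemma}

\begin{proof}
Let $D\in\cD_{0,m}$. Then $Dw=0$ on $\p\Omega$, and $\|\Pi^D\|\lesssim\|W\|_{k,m}$ by Lemma \ref{prod}(a). Moreover $[D,L]w=\dv\Phi+\Phi_0$ with $\|\Phi\|+\|\Phi_0\|\lesssim\|w\|_{1,m}$. Apply Lemma \ref{energy} to \eqref{FD}.
\end{proof}

\section{Normal Derivative Estimates}

\subsection{The normal stress}

The following lemma uses no boundary condition on $Y$, so it can be applied to derivatives of any kind. We write $F_q$ for the density and magnetic components of $F$.

\begin{lemma}\label{normal}
Assume \eqref{coef}. Let $Y=(r,u,b)$ satisfy $\cA(U)Y-\e\cL Y=F$ and $\dv b=G$. Then, whenever the right sides are finite,
\begin{align}
\|\nabla u\|&\lesssim\|Y\|_{0,1}+\|F_q\|,\label{n1}\\
\e\|\nabla^2u\|&\lesssim\|Y\|_{1,1}+\|F\|+\e|\nabla u|_{0,1}.\label{n2}
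\end{align}
Suppose that $Y\in C_tH^1\cap C^1_tL^2$, $u\in L^2_tH^2$ and $F_q\in L^2_tH^1$. Set
\[
\Gamma=\|Y\|_{0,1}+\|F\|+\|G\|,\qquad\Theta=|\nabla u|_{0,1}+\|\nabla Y\|+\|\nabla F_q\| .
\]
There is $c=c(K)>0$ such that, with $\langle f\rangle(t)=\e^{-1}\int_{t_0}^te^{-c(t-s)/\e}f(s)\,ds$,
\begin{equation}\label{n3}
\|\nabla Y(t)\|^2\lesssim\Gamma(t)^2+e^{-c(t-t_0)/\e}\|\nabla Y(t_0)\|^2+\langle\Gamma^2+\e^2\Theta^2\rangle(t).
\end{equation}
\end{lemma}

\begin{proof}
Put $g=(r,b)$, and define linear maps $P$, $S$ and $Q$ by
\[
Pa=\big(\rho\,\nu\cdot a,\ (\nu\cdot a)B-(B\cdot\nu)a\big),\qquad Sg=(p'r+B\cdot b)\nu-(B\cdot\nu)b,\qquad Q=SP+\phi I .
\]
Since $S=P^\top\operatorname{diag}(p'/\rho,I)$, the matrix $Q$ is symmetric, and
\[
a\cdot Qa=\rho p'(\nu\cdot a)^2+\big|(\nu\cdot a)B-(B\cdot\nu)a\big|^2+\phi|a|^2 .
\]
By \eqref{coef}, there is a collar of $\p\Omega$, of width depending only on $K$, in which $|B\cdot\nu|\ge(2K)^{-1}$ and $|\nu|\ge\frac12$. Outside it $\phi$ is bounded below. Hence $Q\gtrsim I$ throughout $\Omega$. Similarly,
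\begin{equation}\label{inj}
|g|\lesssim|Sg|+|\nu\cdot b|+\phi|g|\qquad\text{for all }g=(r,b).
\end{equation}
Indeed, in the collar the product $\nu\cdot Sg$ and $\nu\cdot b$ control $p'r+B\cdot b$. Then $Sg$ controls $b$, and hence $r$.

Because $|v|\lesssim\phi$, we have $|D_tf|\lesssim\sum_j|Z_jf|$. Insert $\p_j=Z_j+\nu_j\p_\nu$ and \eqref{Lsplit} in the system, and put $X=S\p_\nu g$. This gives
\begin{align}
D_tg+P\p_\nu u&=F_q+E_1,\label{eg}\\
X-\e\Lambda\p_\nu^2u&=E_2.\label{eu}
\end{align}
Here $E_1$ is a combination of $Z_1u,\dots,Z_du$ with Lipschitz coefficients, and $\|E_2\|\lesssim\|Y\|_{0,1}+\|F\|+\e|\nabla u|_{0,1}$. Applying $S$ to \eqref{eg}, we find
\[
Q\p_\nu u=S(F_q+E_1-D_tg)+Z_{d+1}u,
\]
which proves \eqref{n1}. Equation \eqref{eu} proves \eqref{n2}.

Next apply $S\p_\nu$ to \eqref{eg}, and add $\phi\p_\nu^2u$ to both sides. The coefficients are Lipschitz, so
\[
D_tX+Q\p_\nu^2u=E_3,\qquad\|E_3\|\lesssim\Theta .
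\]
Eliminating $\p_\nu^2u$ by \eqref{eu}, we obtain
\[
\e Q^{-1}D_tX+\Lambda^{-1}X=\e Q^{-1}E_3+\Lambda^{-1}E_2 .
\]
Multiply by $X$, and let $y=\int_\Omega Q^{-1}X\cdot X$, which is comparable to $\|X\|^2$. The terms containing $D_tQ^{-1}$ and $\dv v$ are $O(\e\|X\|^2)=O(\e\Theta\|X\|)$. Therefore
\[
\e y'+cy\lesssim\Gamma^2+\e^2\Theta^2 .
\]
Integrate this inequality. Finally, $\nu\cdot\p_\nu b=G-\sum_{j=1}^dZ_jb_j$, so \eqref{inj} gives $\|\p_\nu g\|\lesssim\|X\|+\Gamma$. Together with \eqref{n1}, this proves \eqref{n3}.
\end{proof}

\subsection{Higher order normal derivatives}

We return to $W=U-V$.

\begin{lemma}\label{sources}
Under \eqref{H} we have $\|w\|_{k+1,m}\lesssim\|W\|_{k,m}$. Moreover, for $D\in\cD_{k-1,m-1}$,
\begin{align}
\|F^D\|+\|G^D\|&\lesssim R:=\|W\|_{k,m-1}+\e\|W\|_{k,m}+\fe,\label{s1}\\
\|\nabla F_q^D\|&\lesssim(1+\omega)\|W\|_{k,m}.\label{s2}
\end{align}
\end{lemma}

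\begin{proof}
The density and induction equations are linear in $q$ and affine in $v$. So, for $D\in\cD_{k,n}$, the source $F_q^D$ consists of monomials of type $(k,n)$ of the forms $D_1w\,D_2h$, $D_1w$ and $D_2h$, with bounded coefficients. A linear term $D_2h$ with $k+1$ letters $\p$ arises only from $v^0\cdot\nabla h$. Its coefficient contains a conormal derivative of $v^0$, and is therefore $O(\phi)$. By Lemma \ref{prod}(c), for $n<m$,
\[
\|F_q^D\|\lesssim\|W\|_{k,m}+\|w\|_{k+1,n}.
\]
Now \eqref{n1} for $Y=DW$ gives $\|w\|_{k+1,n+1}\lesssim\|W\|_{k,m}+\|w\|_{k+1,n}$. The first claim follows by induction on $n$.

For $D\in\cD_{k-1,m-1}$, the function $\nabla F_q^D$ has the structure just described with $n=m$. This gives \eqref{s2}. Estimate \eqref{s1} follows from Lemma \ref{prod}(b) and $\|[D,L]w\|\lesssim\|w\|_{k+1,m}$.
\end{proof}

\begin{proposition}\label{main}
There are $\delta,C>0$, depending only on $K$, $T$ and $V$, with the following property. Assume \eqref{H} and $\e\le\delta$. If $m\ge3$, assume also that $\e N_{k,m}(W;[t_0,t_1])\le\delta$. Then
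\[
N_{k,m}(W;[t_0,t_1])\le C\big(\|W(t_0)\|_{k,m}^2+\fe^2\big).
\]
\end{proposition}

\begin{proof}
Write $N=N(t)=N_{k,m}(W;[t_0,t])$. Apply \eqref{n2} to $DW$ with $D\in\cD_{i-1,m-1}$, where $1\le i\le k$. This gives $\e\|\nabla w\|_{i,m}\lesssim\|W\|_{i,m}+R+\e\|\nabla w\|_{i-1,m}$. By induction,
\begin{equation}\label{diss}
\e\|\nabla w\|_{i,m}\lesssim\|W\|_{i,m}+R+\e\|\nabla w\|_{0,m},\qquad0\le i\le k .
\end{equation}

Next let $0\le i<k$, and apply \eqref{n3} to $DW$ with $D\in\cD_{i,m-1}$. By Lemma \ref{sources},
\[
\Gamma\lesssim\|W\|_{i,m}+R,\qquad\Theta\lesssim\|\nabla w\|_{i,m}+(1+\omega)\|W\|_{k,m}.
\]
We use \eqref{diss} and the two bounds $\langle f\rangle\lesssim\sup f$ and $\langle f\rangle\le\e^{-1}\int f$, valid for $f\ge0$. They give
\begin{equation}\label{step}
\sup\|W\|_{i+1,m}^2\lesssim\|W(t_0)\|_{k,m}^2+\sup\big(\|W\|_{i,m}^2+R^2\big)+\e\int\|\nabla w\|_{0,m}^2+N\sup\langle\e^2\omega^2\rangle .
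\end{equation}
Integration in time shows that $\sup R^2\lesssim\|W(t_0)\|_{k,m}^2+\int N+\e^2N+\fe^2$.

It remains to estimate $\omega$ for $m\ge3$. By Lemmas \ref{emb} and \ref{sources},
\[
\omega^2\lesssim\|W\|_{k,m}\big(\|W\|_{k,m}+\|\nabla w\|_{1,m}\big).
\]
By \eqref{diss}, it follows that $\e^2\omega^2\lesssim\e(N+\fe^2)+\e^3\|\nabla w\|_{0,m}^2$. Hence $\langle\e^2\omega^2\rangle\lesssim\e(N+\fe^2)$.

Start from Lemma \ref{conormal}, apply \eqref{step} for $i=0,\dots,k-1$, and then use \eqref{diss} with $i=k$. We obtain
\[
N(t)\lesssim\|W(t_0)\|_{k,m}^2+\fe^2+\int_{t_0}^tN+\big(\e^2+\mathbf 1_{\{m\ge3\}}\,\e(N(t)+\fe^2)\big)N(t).
\]
For small $\delta$ the last term is absorbed, and Gronwall's lemma finishes the proof.
\end{proof}

\section{The Proof of Theorem \ref{T1}}

Define
\[
\cK(f)=\sum_{D\in\cD_{k-1,m-2}}\|Df\|_{L^\infty}+\sum_{D\in\cD_{k-1,m-1}}\|Df\|_{L^4}.
\]
This quantity controls $\|f\|_{W^{1,\infty}}$, and \eqref{K} holds with $K=C\cK(W)$. By Lemma \ref{emb},
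\begin{equation}\label{interp}
\cK(f)\lesssim\|f\|_{k-1,m-1}^{1/4}\|f\|_{k,m}^{3/4}.
\end{equation}

\medskip\noindent\emph{Proof of (i).}
Let $W=U^\e-\bar U$ and $N(t)=N_{k,m}(W;[0,t])$. Applying Lemma \ref{emb} to $DW(t)-DW(0)$, we find
\begin{equation}\label{short}
\cK(W(t))\le C_1M+C_1t^{1/4}N(t)^{1/2},\qquad\rho^\e(t)\ge M^{-1}-C_1tN(t)^{1/2}.
\end{equation}
Recall that $B^\e\cdot\nu$ does not change on $\p\Omega$. Let $C\ge1$ and $\delta$ be the constants of Proposition \ref{main} for $V=\bar U$ and $T=1$, under the bounds $\cK(W)\le2C_1M$ and $\rho^\e\ge(2M)^{-1}$. In this case $\fe=0$.

Choose $T_0\le1$ so that \eqref{short} implies these two bounds whenever $t\le T_0$ and $N(t)\le2CM^2$. Choose $\e_0$ with $2CM^2\e_0\le\delta$. As long as $t\le T_0$ and $N(t)\le2CM^2$, the proposition gives $N(t)\le C\|W(0)\|_{k,m}^2\le CM^2$. A solution in $\cX^{k,m}$ is admissible at each time. So Lemma \ref{local} and the continuity of $N$ prove (i).

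\medskip\noindent\emph{Proof of (ii).}
Consider two solutions with viscosities $\e,\e'\ge0$, bounded in $\|\cdot\|_{k,m}$ and with densities bounded below. Lemma \ref{energy} gives
\begin{equation}\label{L2}
\sup_t\|U^\e-U^{\e'}\|\lesssim|\e-\e'|+\|U_0^\e-U_0^{\e'}\| .
\end{equation}
Thus $U^\e$ converges in $C([0,T_0];L^2)$. By weak compactness and interpolation, the limit $U^0$ is an ideal solution with $\|U^0-\bar U\|_{k,m}$ bounded.

We claim that $U^0\in\cY^m$. On $\p\Omega$ the map
\[
Y=(r,u,b)\longmapsto\Big(\sum_j\nu_jA_j(U^0)Y,\ \nu\cdot b\Big)
\]
has the components $Pu$, $S(r,b)$ and $\nu\cdot b$. It is injective by \eqref{inj} and the positivity of $Q$, and it stays injective in a collar. There the ideal equations and $\dv B^0=0$ give
\[
\p_\nu U^0=\sum_jC_j(x,U^0)Z_jU^0
\]
with smooth matrices $C_j$. Suppose that $\|U^0-\bar U\|_{i,m}$ is bounded for some $i$ with $2\le i<m$. Apply words of $\cD_{i,m-1}$ to this identity and use Lemma \ref{prod}(b) with $k=i$. It follows that $\|U^0-\bar U\|_{i+1,m}$ is bounded. Outside the collar the $Z_j$ span all derivatives. This proves the claim.

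Now let $U^0\in\cY^m([0,T])$ with $T\ge T_0$. Choose $K\ge2(C_1+1)M$ so that $\cK(U^0-\bar U)\le K/2$ and $\rho^0\ge2/K$ on $[0,T]$. Let $C_K\ge C$ be the corresponding constant of Proposition \ref{main} for $V=\bar U$. Let $T_\e$ be the supremum of the times $t\le T$ such that $U^\e\in\cX^{k,m}([0,t])$ and, on $[0,t]$,
\begin{equation}\label{boot}
\cK(U^\e-\bar U)\le K,\qquad\rho^\e\ge K^{-1},\qquad N\le2C_KM^2 .
\end{equation}
Then $T_\e\ge T_0$, and by Lemma \ref{local} the solution exists on $[0,T_\e]$. For small $\e$, the proposition improves the last bound to $N\le C_KM^2$.

By \eqref{L2}, $U^\e-U^0\to0$ in $L^\infty(0,T_\e;L^2)$. For each letter $\zeta$ we have the elementary interpolation inequality
\[
\|\zeta f\|_{L^\infty_tL^2}^2\lesssim\|f\|_{L^\infty_tL^2}\big(\|f\|_{L^\infty_tL^2}+\|\zeta^2f\|_{L^\infty_tL^2}\big).
\]
Here $\|\zeta^2f\|$ is replaced by $\|\nabla^2f\|$ if $\zeta=\p_j$. For $\zeta=\p_t$ the constant is uniform because $T_\e\ge T_0$. By induction on the length of the word, $\sup_{[0,T_\e]}\|U^\e-U^0\|_{k-1,m-1}\to0$. Then \eqref{interp} gives $\sup_{[0,T_\e]}\cK(U^\e-U^0)\to0$. So all three inequalities in \eqref{boot} are strict for small $\e$. Lemma \ref{local} now forces $T_\e=T$, and (ii) follows.

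\medskip\noindent\emph{Proof of (iii).}
For $m=3$ this is \eqref{L2}. For $m\ge4$, apply Proposition \ref{main} with $V=U^0$ and with $(\min(k,m-3),m-3)$ in place of $(k,m)$. Its hypotheses hold for small $\e$ by (ii), and $\fe\lesssim\e$. For $m\ge6$, Lemma \ref{emb} gives the bound in $W^{1,\infty}$. \qed

\section{The Proof of Theorem \ref{T2}}

Let $W=U^\e-U^0$, with components $w$ and $h$ as before. Fix $\ell\ge2$. Constants $C_\ell$ may depend on $\ell$, while constants $C$ do not. We always take $\e$ small in terms of $\ell$.

\subsection{The initial layer}

\begin{lemma}\label{layer}
The solution $U^\e$ exists on $[0,\ell\e]$ and belongs to $\cX^{2,3}([\e,\ell\e])$. If $D\in\cD_{2,4}$ has $i$ letters $\p$ and $j$ letters $Z_0$, then
\begin{equation}\label{lay1}
\|DW(t)\|\le C_\ell\big(\e+\e^{5/2-i-j}\big)
\end{equation}
for $\e\le t\le\ell\e$, and also for $0\le t\le\e$ if $j=0$. Moreover,
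\begin{equation}\label{lay2}
\sup_{[0,\e]}\|W\|_{H^1}\le C\e^{3/2},\qquad\int_0^\e\|w\|_{H^3}^2\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Put $s=t/\e\in[0,\ell]$. In this proof all implicit constants may depend on $\ell$. Let $H^j_\e$ be the Sobolev space built on $\e\nabla$, and let $H^{-1}_\e$ be the dual of $H_0^1$ with the $H^1_\e$ norm. Set
\[
[f]_j=\sum_{\cT}\|\cT f\|_{H^j_\e},
\]
where $\cT$ runs over the words of length at most $4$ in $s\p_s,Z_1,\dots,Z_{d+1}$. The Sobolev and Hardy inequalities give
\begin{equation}\label{semi}
[fg]_j\lesssim\e^{-3/2}[f]_2[g]_j\quad(-1\le j\le2),\qquad[\e u/\phi]_2\lesssim[u]_3\quad\text{if }u|_{\p\Omega}=0 .
\end{equation}

Let $\chi\in C_c^\infty([0,1))$ equal one near zero, and define
\[
U^a=U^0+(0,\zeta,0),\qquad\zeta=\e t\big(1-\chi(\phi/\e)\big)\rho_0^{-1}Lv_0 .
\]
This function satisfies \eqref{bc}. Its residual $\mathcal R=\cA(U^a)U^a-\e\cL U^a$ obeys $[\mathcal R]_j+[\p_s\mathcal R]_j\lesssim\e^{3/2}$ for each $j$. Indeed,
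\[
\rho^0\p_t\zeta-\e Lv^0=-\e\chi(\phi/\e)Lv_0+O(\e^2),
\]
and the first term on the right lives in a layer of width $\e$. The other terms of $\mathcal R$ involve $\zeta$, $\nabla\zeta$ and $\e\nabla^2\zeta$, all of size $\e^{3/2}$ in these norms.

We look for $U^\e=U^a+\e^{5/2}Y$ with $Y(0)=0$. Let $u$ be the velocity component of $Y$ and $g$ the other components. Write the equations for $q$ as $D_tq+\mathcal N(\nabla v,q)=0$ with $\mathcal N$ bilinear. The problem becomes
\begin{align}
\p_sg+\e v\cdot\nabla g+\mathcal N(\e\nabla v,g)&=-\e^{-3/2}\mathcal R_q-\e u\cdot\nabla q^0-\mathcal N(\e\nabla u,q^0),\label{tg}\\
\rho_0\p_su-\e^2Lu&=f:=-\e^{-3/2}\mathcal R_v-\sum_j\big(A_j(U^a)\e\p_jY\big)_v+f',\label{pu}
\end{align}
with $u|_{\p\Omega}=0$. The subscript $v$ denotes the velocity component, and
\[
f'=(\rho_0-\rho)\p_su-\sum_j\big((A_j(U^\e)-A_j(U^a))\e\p_jY\big)_v-\e^{-3/2}\big((\cA(U^\e)-\cA(U^a))U^a\big)_v .
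\]
For $\sigma\le\ell$, we use the norms
\begin{align*}
\mathbb E(u;\sigma)^2&=\sup_{s\le\sigma}\big([u]_2^2+[\p_su]_0^2\big)+\int_0^\sigma\big([u]_3^2+[\p_su]_1^2+[\p_s^2u]_{-1}^2\big)\,ds,\\
\mathbb F(f;\sigma)^2&=\sup_{s\le\sigma}[f]_0^2+\int_0^\sigma\big([f]_1^2+[\p_sf]_{-1}^2\big)\,ds .
\end{align*}

The linear Dirichlet problem $\rho_0\p_su-\e^2Lu=f$, $u(0)=0$, satisfies $\mathbb E(u;\sigma)\lesssim\mathbb F(f;\sigma)$. For the empty word this is the energy estimate for $\p_su$, whose initial value is $\rho_0^{-1}f(0)\in L^2$, followed by elliptic regularity for $L$. No compatibility condition on $f$ is needed. Longer words follow by induction. Indeed, the flows of our vector fields preserve the initial and boundary conditions, and their commutators with $\rho_0\p_s-\e^2L$ are bounded from $\mathbb E$ to $\mathbb F$.

Let $\tilde u$ vanish at $s=0$ and on $\p\Omega$, with $\mathbb E(\tilde u;\ell)\le R$. Solve \eqref{tg} with $\tilde u$ in place of $u$, so that $v=v^a+\e^{5/2}\tilde u$. Commuting a word $\cT$ with $\e v\cdot\nabla$ produces terms
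\[
(\e\cT_1v/\phi)\cdot\phi\nabla\cT_2g,\qquad\text{where $\cT_2$ has length at most $3$}.
\]
By \eqref{semi}, their $H^2_\e$ norms are $\lesssim\e(1+[\tilde u]_3)[g]_2$. The same bound holds for $\mathcal N(\e\nabla v,g)$ and for the commutators with $\e\nabla$. The terms arising from $[s\p_s,\p_s]=-\p_s$ are rewritten by means of \eqref{tg}. Hence
\[
\frac d{ds}[g]_2\lesssim1+[\tilde u]_3+\e(1+[\tilde u]_3)[g]_2 .
\]
For $\e$ small in terms of $R$, Gronwall's lemma and \eqref{tg} give
\begin{equation}\label{gb}
\sup_{s\le\sigma}\big([g]_2+[\p_sg]_1\big)\lesssim1+\mathbb E(\tilde u;\sigma).
\end{equation}

Now form $f$ from $g$ and $\tilde u$, and solve \eqref{pu} for $u$. The difference $\rho_0-\rho^0$ is $O(\e)$ with all the derivatives involved. By \eqref{semi}, each term of $f'$ therefore gains a factor $\e$, and $\mathbb F(f';\ell)\le C(R)\e$. The square of the $\mathbb F$ norm of the linear term in $f$ is at most a constant times
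\[
\sup_{s\le\sigma}[Y]_1^2+\int_0^\sigma\big([Y]_2^2+[\p_sY]_0^2\big)\,ds .
\]
Here $\sup[g]_1^2\lesssim\int[\p_sg]_1^2$. Also $\sup[\tilde u]_1^2\lesssim\int([\tilde u]_2^2+[\p_s\tilde u]_0^2)$, by an integration by parts. Using \eqref{gb}, we obtain
\[
\mathbb E(u;\sigma)^2\le C_*\Big(1+\int_0^\sigma\mathbb E(\tilde u;\sigma')^2\,d\sigma'\Big)+C(R)\e^2,
\]
with $C_*$ independent of $R$. For small $\e$, the map $\tilde u\mapsto u$ thus preserves the set where $\mathbb E(\cdot;\sigma)^2\le2C_*e^{2C_*\sigma}$ for all $\sigma\le\ell$.

Differences of iterates satisfy the same estimates, without the constant terms, in the norm $\mathbb E'$ built on words of length at most $3$. One letter is lost in the term $\e^{5/2}(\e\,\delta\tilde u/\phi)\cdot\phi\nabla g$. So the map is a contraction for $\sup_\sigma e^{-\gamma\sigma}\mathbb E'(\cdot;\sigma)$ when $\gamma$ is large and $\e$ is small.

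The fixed point gives the solution, with $\sup[Y]_2+\mathbb E(u;\ell)\le C_\ell$. For $t\ge\e$ we have $\p_t=t^{-1}s\p_s$, so each letter $\p$ or $Z_0$ costs at most $\e^{-1}$. This gives the stated regularity and the bounds \eqref{lay1} and \eqref{lay2} for $\e^{5/2}Y$. For $\zeta$ these bounds follow from its definition.
\end{proof}

By uniqueness, the solution does not depend on $\ell$. Taking $\ell=2$ in Lemma \ref{layer}, we find
\begin{equation}\label{ate}
\|W(\e)\|_{1,1}\le C\e,\qquad\|W(\e)\|_{2,2}\le C\e^{1/2},\qquad\|W(\e)\|_{2,3}\le C\e^{-1/2}.
\end{equation}
Lemma \ref{emb} and \eqref{lay1} also give
\begin{equation}\label{early}
\sup_{[0,\ell\e]}\|W\|_{W^{1,\infty}}+\sup_{[\e,\ell\e]}\|\p_tW\|_{L^\infty}\le C_\ell\e^{1/2}.
\end{equation}

\subsection{Damping of the corner wave}

The last bound in \eqref{ate} just fails to meet the smallness condition of Proposition \ref{main}. The next lemma provides the missing gain.

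\begin{lemma}\label{damp}
There is $t_*\in J=[\e,\ell\e]$ such that $\e\|W(t_*)\|_{2,3}^2\le C\ell^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{early}, condition \eqref{coef} holds on $J$ with a constant independent of $\ell$. So the constants in Lemmas \ref{energy} and \ref{normal} do not depend on $\ell$.

By \eqref{lay1} and Lemma \ref{emb}, condition \eqref{K} holds for $(k,m)=(2,3)$ with $K=C_\ell$. Also $\|W\|_{2,2}\le C_\ell\e^{1/2}$ and $\|W\|_{2,3}\le C_\ell\e^{-1/2}$. With Lemma \ref{sources} we get $\omega\le C_\ell\e^{-1/2}$ as well. Let $D=\p_t^2$ or $D=\p_j\p_t$. Then Lemmas \ref{prod} and \ref{sources} give
\[
\|F^D\|\le C_\ell\e^{1/2},\qquad G^D=0,\qquad\e\|\nabla F_q^D\|\le C_\ell,\qquad\|F^{\p_t^3}\|\le C_\ell\e^{-1/2}.
\]
By \eqref{lay1}, every derivative of $W$ in $\cD_{2,3}$ other than $\p_t^3W$, $\nabla\p_t^2W$ and $\nabla^2\p_tW$ is bounded by $C_\ell\e^{1/2}$ in $L^2$.

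Apply Lemma \ref{energy} to $\p_t^2W$ and $\p_t^3W$. Since $|J|\le\ell\e$, the sources are negligible, and \eqref{ate} gives
\begin{equation}\label{d1}
\sup_J\|\p_t^2W\|^2\le C\e,\qquad\int_J\|\nabla\p_t^2w\|^2\le C,\qquad\int_J\|\nabla\p_t^3w\|^2\le C\e^{-2}.
\end{equation}
The equations for $\p_t^2h$ give
\[
\|\p_t^3h\|\le C\|\nabla\p_t^2w\|+C_\ell\e^{1/2},
\]
because $v\cdot\nabla$ is a combination of $Z_1,\dots,Z_{d+1}$. Next, test the equation for $\p_t^2w$ with $\p_t^3w\in H^1_0$ and integrate by parts. This gives
\[
\|\p_t^3w\|^2\le C\big(\|\p_t^2h\|+\e\|\nabla\p_t^2w\|\big)\|\nabla\p_t^3w\|+C_\ell\e .
\]
By \eqref{d1}, the factor in parentheses has norm at most $C\ell^{1/2}\e$ in $L^2(J)$. Therefore $\int_J\|\p_t^3W\|^2\le C\ell^{1/2}$.

Finally, integrate \eqref{n3} over $J$ for $Y=DW$, with $D$ as above. We have $\Gamma\le C\|\p_tDW\|+C_\ell\e^{1/2}$ and $\e\Theta\le C_\ell$, so
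\[
\int_J\|\nabla DW\|^2\le C\e\|\nabla DW(\e)\|^2+C\int_J\|\p_tDW\|^2+C_\ell\e .
\]
The first term on the right is at most $C$, by \eqref{ate}. Taking first $D=\p_t^2$ and then $D=\p_j\p_t$, we conclude that $\int_J\|W\|_{2,3}^2\le C\ell^{1/2}$. Since $|J|=(\ell-1)\e$, the lemma follows.
\end{proof}

\subsection{Convergence}

By Lemma \ref{emb},
\begin{equation}\label{crit}
\begin{aligned}
\|DW\|_{L^\infty}^2&\lesssim\|W\|_{2,2}\|W\|_{2,3}&&(D\in\cD_{1,1}),\\
\|DW\|_{L^4}^2&\lesssim\big(\|W\|_{2,2}\|W\|_{2,3}\big)^{1/2}\|W\|_{2,3}&&(D\in\cD_{1,2}).
\end{aligned}
\end{equation}
So there are $\kappa$ and $K$, depending only on $U^0$, such that $\|W\|_{2,2}\|W\|_{2,3}\le\kappa$ implies \eqref{H} with $V=U^0$, for $(k,m)=(1,1)$, $(2,2)$ and $(2,3)$. For the first two pairs, \eqref{H} also holds on $J$, by \eqref{early}. Let $\delta$ be given by Proposition \ref{main}.

Consider any $t\in[t_*,T]$ such that the solution exists in $\cX^{2,3}([t_*,t])$ and
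\begin{equation}\label{boot2}
\sup_{[t_*,t]}\|W\|_{2,2}\|W\|_{2,3}\le\kappa,\qquad\e N_{2,3}(W;[t_*,t])\le\delta .
\end{equation}
Apply the proposition on $[\e,t]$ for the first two pairs, and on $[t_*,t]$ for the third. By \eqref{ate} and Lemma \ref{damp},
\[
\sup_{[\e,t]}\|W\|_{1,1}\le C\e,\qquad\sup_{[\e,t]}\|W\|_{2,2}\le C\e^{1/2},\qquad\e N_{2,3}(W;[t_*,t])\le C\ell^{-1/2}.
\]
In particular $\|W\|_{2,2}\|W\|_{2,3}\le C\ell^{-1/4}$ on $[t_*,t]$. At $t=t_*$ these bounds hold without assuming \eqref{boot2}, by the first two applications and Lemma \ref{damp}. For large $\ell$ they improve \eqref{boot2} strictly. By continuity and Lemma \ref{local}, they hold up to $t=T$.

Together with \eqref{lay1} on $[0,\e]$, this proves the $H^1$ and $H^2$ bounds in \eqref{rates}. The $L^\infty$ bound follows from $\|W\|_{L^\infty}^2\lesssim\|W\|_{H^1}\|W\|_{H^2}$. By \eqref{early} and \eqref{crit},
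\[
\limsup_{\e\to0}\ \sup_{[0,T]}\|W\|_{W^{1,\infty}}\le C\ell^{-1/8}.
\]
The left side does not depend on $\ell$, so \eqref{lip} follows.

\subsection{Optimality of the rates}

Subtract the two momentum equations in conservation form, and test with $\psi\in C_c^\infty((0,T)\times\Omega)$. This gives
\[
\e\Big|\iint v^\e\cdot L\psi\Big|\le C_\psi\sup_{[0,T]}\|W\| .
\]
If $v^0\not\equiv0$, then $Lv^0\not\equiv0$, since $v^0$ vanishes on $\p\Omega$. So for some $\psi$ the integral has a nonzero limit. This is the first lower bound.

For the second, take the trace of the two momentum equations on $\p\Omega$ for a.e.\ $t\in(0,\e)$. The inertial terms vanish there, and hence
\[
\e|Lv^0|\le\e|Lw|+C(|h|+|\nabla h|)\qquad\text{on }\p\Omega .
\]
Suppose that $Lv_0\not\equiv0$ on $\p\Omega$. The trace inequality $\|f\|_{L^2(\p\Omega)}^2\lesssim\|f\|\|f\|_{H^1}$ gives
\[
c\,\e^2\le\big(\e^2\|w\|_{H^3}+\|h\|_{H^1}\big)\|W\|_{H^2}.
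\]
By \eqref{lay2}, the mean of the factor in parentheses over $(0,\e)$ is at most $C\e^{3/2}$. Therefore $\sup\|W\|_{H^2}\ge c\e^{1/2}$. \qed

\section{The Proof of Theorem \ref{T3}}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\beta\in C^\infty([0,1])$ be positive in $(0,1)$ and vanish to infinite order at both ends. Take $\rho_0=1$, $v_0=0$ and
\[
B_0=\big(2-e^{-x_3}\sin x_1,\ \ \beta(x_3),\ \ 1-e^{-x_3}\cos x_1\big).
\]
This field is divergence free. On $\p\Omega$ its normal component vanishes only on the circle $x_1=x_3=0$. If $\beta$ is replaced by zero, the field is also curl free, and the datum is a stationary solution for every $\e$. Hence all formal time derivatives of our datum vanish to infinite order on $\p\Omega$. They are smooth in $x$ and polynomial in $\e$. This proves the assertions about the datum.

Suppose that $U^{\e_n}$ is bounded in $L^\infty(0,T;W^{1,\infty})$. The densities are then bounded below. By uniqueness, the solutions are independent of $x_2$. The time derivatives of $\rho$, $\rho v$ and $B$ are bounded in $W^{-1,\infty}$, so a subsequence converges uniformly. The limit $U$ is an ideal solution that is Lipschitz in $x$, and hence also in $t$, with $v=0$ on $\p\Omega$. Since $v_0=0$, it extends to $[-T,T]$ with $v$ odd and $\rho,B$ even in $t$.

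Let $\eta$ be the flow of $v$. It is bi-Lipschitz and fixes $\p\Omega$. The functions $(B/\rho)\circ\eta$ and $B_0\cdot\nabla\eta$ solve the same linear ordinary differential equation for a.e.\ $x$, so they coincide. Since $U$ is independent of $x_2$, the second components of the momentum and induction equations become
\[
\p_t(v_2\circ\eta)=B_0\cdot\nabla(B_2\circ\eta),\qquad\p_t\big((B_2/\rho)\circ\eta\big)=B_0\cdot\nabla(v_2\circ\eta).
\]
They hold in the sense of distributions on almost every field line of $B_0$. By continuity they hold on every field line in $\Omega$.

Let $\gamma(\sigma)$ be the field line with $\gamma'=B_0(\gamma)$ and $\gamma(0)=0$. Then $\gamma_3(\sigma)=\frac23\sigma^3+O(\sigma^4)$, so $\gamma(\sigma)\in\Omega$ for small $\sigma>0$. Denote by $a,b,r$ the values of $v_2,B_2,\rho$ at $(t,\eta(t,\gamma(\sigma)))$. These are Lipschitz functions of $(t,\sigma)$, and
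\begin{equation}\label{alfven}
\p_ta=\p_\sigma b,\qquad\p_t(b/r)=\p_\sigma a .
\end{equation}
The no-slip condition and the Lipschitz bounds give $|a(t,\sigma)|\le C\gamma_3(\sigma)\le C\sigma^3$. In particular $a(t,0)=0$. Integrating the second equation in \eqref{alfven}, we find
\[
\frac1\sigma\int_0^\sigma\Big(\frac br(t,\sigma')-\beta(\gamma_3(\sigma'))\Big)d\sigma'=\frac1\sigma\int_0^ta(t',\sigma)\,dt'=O(\sigma^2).
\]
Letting $\sigma\to0$, we get $b(t,0)=0$ as well.

Thus \eqref{alfven} has zero Cauchy data on $\sigma=0$ for $|t|\le T$. It also implies
\[
\p_\sigma(a^2+b^2/r)=2\p_t(ab/r)+O(a^2+b^2).
\]
Integrate over $|t|\le T-C\sigma$ with $C$ large, and apply Gronwall's lemma in $\sigma$. It follows that $a=b=0$ for small $|t|$ and $\sigma$. But $b(0,\sigma)=\beta(\gamma_3(\sigma))>0$ for small $\sigma>0$. This contradiction proves the theorem. \qed

\end{document}
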